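\documentclass[12pt,letterpaper]{article}
\usepackage{jheppub}
\usepackage{amsfonts}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}

\title{Static multi-centered black holes in anti-de~Sitter space with a complete conformal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We construct static bound states of any number of black holes in anti-de~Sitter space,
in four or more dimensions. They solve the Einstein-Maxwell equations with a charged perfect fluid,
like the dynamical solutions of Chimento and Klemm, but are smooth on and outside the horizons and
retain the whole conformal boundary. The fluid has compact support and obeys the dominant energy
condition, and the geometry is exactly Reissner-Nordstr\"om-AdS near each horizon and near infinity.
The constituents can be prescribed at will: they may be large or small, neutral, extremal or
oppositely charged. Their temperature ratios are also free, and all horizons can be put at the same
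electrostatic potential. In a second family, which describes small charged black holes around a
charged black hole of arbitrary size, the pressure is nonnegative and the fluid can be taken to be
an ideal gas. This family exists also for flat and hyperbolic boundaries.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Whether several black holes can remain at rest next to each other is one of the oldest questions
about the Einstein equations. In asymptotically flat space the static problem is well understood.
There are no such configurations in vacuum \cite{Bunting}, while in Einstein-Maxwell theory one has
the solutions of Majumdar \cite{Majumdar} and Papapetrou \cite{Papapetrou} (MP), which were
recognized as systems of extremal black holes by Hartle and Hawking \cite{HH}. Under the usual global
assumptions these are the only ones \cite{CT}.

A positive cosmological constant helps to keep black holes apart. Besides the dynamical spacetimes of
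Kastor and Traschen \cite{KT}, static binaries in de~Sitter space were found numerically in
\cite{DGSW}. Very recently, gluing methods have led to existence proofs for two \cite{LR} and for
arbitrarily many \cite{McCormick} small black holes.

In anti-de~Sitter (AdS) space the cosmological constant adds to the attraction, and much less is
known. Multi-centered AdS black holes are of interest in holography, where they were proposed as
duals of glassy phases \cite{Anninos}. The bound states of \cite{Anninos}, and their M-theory
counterparts \cite{Monten}, were obtained in the probe approximation, and the construction of
\cite{Cai} is of first order in the interaction. Biggs and Santos \cite{Biggs} found fully
backreacted static binaries of Einstein-Maxwell-AdS theory in four and five dimensions. These
solutions are numerical, and are held apart by a nonconstant electric potential imposed on the
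boundary.

Exact solutions with any number of centers were given by Chimento and Klemm \cite{CK}, who coupled
gravity to a Maxwell field and a charged perfect fluid, and wrote AdS as an FLRW universe. As they
pointed out, their spacetimes begin and end in curvature singularities, which leave only one instant
of the conformal boundary, so that a holographic interpretation is doubtful. Moreover, their centers
can be superposed only if all of them are maximally charged.

Here we remove both limitations, without changing the field equations. Let $N$
Reissner-Nordstr\"om-AdS (RN-AdS) black holes in $D+1\ge4$ dimensions be given, together with a
number $0<w\le1$. By a \emph{bound state} of these black holes we mean a smooth static solution whose
spatial slices are connected and consist of a compact set, $N$ cavities and an exterior region. In
the $I$-th cavity, metric and gauge field are those of the $I$-th black hole between its horizon and
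some larger sphere. The exterior is the complete region outside some sphere in an RN-AdS solution, so
that the conformal boundary is the full cylinder $\mathbb R\times\text S^{D-1}$ and the boundary
potential is constant. The fluid is confined to the compact set, and its energy density, pressure
and charge density satisfy
\begin{equation}
 -\rho\le p\le w\rho\,,\qquad |\sigma|\le\text{const}\cdot\rho\,. \label{EC}
\end{equation}
The cosmological constant is not included in $\rho$ and $p$. Note that \eqref{EC} implies the
dominant energy condition. We shall prove the following.
\begin{itemize}
\item[(A)] Any $N$ RN-AdS black holes form a bound state. There is no restriction on their sizes or
on the signs of their charges, and they may be neutral or extremal. The centers can be placed at
arbitrary, sufficiently distant points of a flat base space. One can prescribe the ratios of the
Hawking temperatures of the nonextremal constituents, and at the same time give all horizons the
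same electrostatic potential.
\item[(B)] Fix an RN-AdS black hole of positive charge and $N$ distinct directions around it. There
is a $\delta>0$ such that any $N$ further black holes with positive charges and horizon radii below
$\delta$ can be placed in these directions to form a bound state with $0\le p\le w\rho$. The central
black hole may also be omitted. Alternatively, it may have a compact flat or hyperbolic horizon, in
which case the exterior and the conformal boundary have the corresponding geometry.
\end{itemize}
In (B) the strong energy condition holds as well, and the charge to mass ratios can be arbitrarily
small. To our knowledge, these are the first fully backreacted static multi-black hole solutions in
four or more dimensions with regular horizons and standard global AdS boundary conditions. Unlike the
binaries of \cite{Biggs}, they do require matter besides the Maxwell field.

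The idea is to surround each black hole with a spherical layer of fluid, beyond which the fields
belong to a generalized MP class. In that class the dressed black holes can be superposed, and a last
layer leads back to the vacuum. The class itself is known \cite{Ida,LZ,CK}. In particular, Ida
\cite{Ida} showed that for a linear equation of state it is governed by a Helmholtz equation, wrote
down multi-center solutions with degenerate horizons, and noticed that his solutions of positive
pressure are always singular somewhere. Spherical cavities go back to Einstein and Straus \cite{ES},
and MP spacetimes with several thin shells were studied in \cite{GH}. What is new here is the passage
between this class and arbitrary RN-AdS geometries under the conditions \eqref{EC}, and the resulting
global solutions.

We proceed as follows. Section \ref{sec:class} recalls the generalized MP class and explains how to
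patch its solutions. In section \ref{sec:layers} we bring the spherically symmetric equations into a
convenient form. The two families are constructed in sections \ref{sec:A} and \ref{sec:B}, and their
horizons, temperatures and matter content are discussed in section \ref{sec:phys}. Flat and
hyperbolic boundaries are treated in section \ref{sec:top}, and section \ref{sec:final} lists some
open problems.

\section{Generalized Majumdar-Papapetrou solutions}
\label{sec:class}

We use mostly minus signature and the abbreviations
\begin{equation}
 n=D-2\ge1\,,\qquad \alpha=\frac{n(n+1)}2\,,\qquad
 \lambda=-\Lambda=\frac{(n+1)(n+2)}{2l^2}\,,\qquad \gamma=1+\frac1w\,.
\end{equation}
With a factor $8\pi$ absorbed into $\rho$, $p$ and $\sigma$, the field equations are $dF=0$ and
\begin{gather}
 G_{\mu\nu}+\lambda g_{\mu\nu}=-2F_{\mu\beta}{F_\nu}^\beta+\frac12g_{\mu\nu}F_{\beta\delta}F^{\beta\delta}
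 +(\rho+p)u_\mu u_\nu-p\,g_{\mu\nu}\,,\nonumber\\
 \nabla_\nu F^{\mu\nu}=\frac12\sigma u^\mu\,. \label{eom}
\end{gather}
These are the equations of \cite{CK}, where $\Lambda$ was counted as part of the fluid. The fluid
will always be at rest.

Let $h$ be the metric of $\text E^D$ or $\text H^D$, with curvature $k=0$ or $k=-1$, and let $U$ be a
positive function on a region of this base space. Consider
\begin{equation}
 ds^2=U^{-2}dt^2-U^{2/n}h_{ij}dx^idx^j\,,\qquad F=\frac{\sqrt\alpha}n\,d(U^{-1})\wedge dt\,. \label{MP}
\end{equation}
This is the maximally charged ansatz of \cite{CK} with constant scale factor. The nonvanishing
components of its Einstein tensor are
\begin{align}
 G_{\mu\nu}u^\mu u^\nu&=U^{-2/n}\left[\frac k2(n+1)(n+2)-\frac{n+1}n\frac{\Delta U}U
 +\frac{n+1}{2n}\frac{|\nabla U|^2}{U^2}\right],\nonumber\\
 G_{ij}&=-k\alpha h_{ij}-\frac{n+1}{nU^2}\left(\partial_iU\partial_jU-\frac12h_{ij}|\nabla U|^2\right),
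\end{align}
where $\Delta$ and the norm refer to $h$. The terms quadratic in $\nabla U$ are exactly the Maxwell
stress tensor. Hence \eqref{MP} solves \eqref{eom} for every $U$, with
\begin{equation}
 p+\lambda=-\frac{k\alpha}{U^{2/n}}\,,\qquad
 \rho+p=\frac{n+1}{U^{2/n}}\left(k-\frac{\Delta U}{nU}\right),\qquad
 \sigma=-\frac{2\sqrt\alpha}{nU^{2/n}}\frac{\Delta U}U\,. \label{MPmatter}
\end{equation}
The first relation shows why this class cannot describe an AdS boundary, where $U\to0$ and $p\to0$.

By \eqref{MPmatter}, the condition $\rho+p\ge\gamma(p+\lambda)$ is equivalent to the linear inequality
\begin{equation}
 \Delta U+KU\le0\,,\qquad K=-kn\left(1+\frac{\gamma n}2\right)\ge0\,. \label{super}
\end{equation}
Since $p+\lambda\ge0$, it implies $\rho\ge\lambda+(p+\lambda)/w\ge\lambda$. Therefore \eqref{EC} holds
on any compact set on which \eqref{super} is satisfied. Equality in \eqref{super} gives the Helmholtz
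equation of \cite{Ida}. For $k=-1$, the pressure is positive precisely when
\begin{equation}
 U<U_*\equiv(\alpha/\lambda)^{n/2}\,. \label{Ustar}
\end{equation}

Solutions of \eqref{super} can be patched by means of a regularized minimum, a standard device of
potential theory (cf.~\cite{Demailly}). Let $U_1,U_2$ be positive solutions of \eqref{super} on a
closed spherical shell, such that
\begin{equation}
 U_1<U_2\ \text{ on the inner boundary}\,,\qquad U_2<U_1\ \text{ on the outer boundary}\,. \label{cross}
\end{equation}
Take a smooth convex function $m$ with $m(x)=|x|$ for $|x|\ge\eta$. Then $|m'|\le1$ and
$|x|\le m(x)\le|x|+\eta$. The function
\begin{equation}
 U=\frac12\left[U_1+U_2-m(U_1-U_2)\right] \label{patch}
\end{equation}
is smooth and obeys $U\le\min(U_1,U_2)$. For small $\eta$ it is positive, equals $U_1$ near the inner
boundary, and equals $U_2$ near the outer one. Moreover,
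\begin{align}
 \Delta U&=\frac{1-m'}2\Delta U_1+\frac{1+m'}2\Delta U_2-\frac{m''}2|\nabla(U_1-U_2)|^2\nonumber\\
 &\le-K\left[\frac{1-m'}2U_1+\frac{1+m'}2U_2\right]\le-KU\,,
\end{align}
so $U$ again satisfies \eqref{super}. No symmetry of $U_1$ or $U_2$ is needed. We can thus pass from
a radial function to a multi-centered one and back.

\section{Spherical layers}
\label{sec:layers}

Let us now consider general static, spherically symmetric fields,
\begin{equation}
 ds^2=V(z)^2dt^2-dz^2-r(z)^2d\Omega_{n+1}^2\,,\qquad F=E(z)V(z)\,dz\wedge dt\,.
\end{equation}
A prime will denote $d/dz$. The Maxwell equations give $\sigma=2r^{-n-1}(r^{n+1}E)'$, and the
Einstein equations read
\begin{align}
 \rho-\lambda+E^2&=-(n+1)\frac{r''}r-\alpha\frac{r'^2-1}{r^2}\,,\nonumber\\
 p+\lambda-E^2&=(n+1)\frac{r'V'}{rV}+\alpha\frac{r'^2-1}{r^2}\,,\label{sph}\\
 p+\lambda+E^2&=\frac{V''}V+n\frac{r''}r+n\frac{r'V'}{rV}+\frac{n(n-1)}2\frac{r'^2-1}{r^2}\,.\nonumber
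\end{align}
It is convenient to introduce
\begin{equation}
 X=r'\,,\qquad Y=\frac{rV'}{nV}\,,\qquad C=X+Y\,,\qquad Z=\frac{rE}{\sqrt\alpha}\,,\qquad
 B=\frac{r^2(\rho+p)}{n+1}\,.
\end{equation}
The second equation of \eqref{sph} then becomes
\begin{equation}
 p+\lambda=\frac\alpha{r^2}\left(C^2-1+Z^2-Y^2\right). \label{pressure}
\end{equation}
Taking the sum of the first two equations and the difference of the last two, and using
$r^2V''/(nV)=rY'-XY+nY^2$, we obtain
\begin{equation}
 r'=X\,,\qquad rX'=nXY-B\,,\qquad rC'=C^2-1+(n+1)(Z^2-Y^2)\,. \label{ode}
\end{equation}
We may therefore choose $Z$ and $B$ (or $Z$ and $\rho$) as smooth functions of $z,r,X,C$, and solve
\eqref{ode} with $Y=C-X$. The result is a solution of \eqref{eom}, with $V$ determined up to a constant
factor. Differentiating \eqref{pressure} gives the Euler equation
\begin{equation}
 p'=\sigma E-\frac{nY}r(\rho+p)\,,\qquad \sigma E=\frac\alpha{r^{2n+2}}\left(r^{2n}Z^2\right)'\,. \label{euler}
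\end{equation}
Notice that the energy density does not appear in the equation for $C$. We shall use it to steer $X$,
and the electric field to steer $C$.

The radial solutions of the class \eqref{MP} are those with $Z=Y$ and $C\ge1$. Indeed, for
$h=d\psi^2+S^2d\Omega_{n+1}^2$, with $S=\psi$ or $S=\sinh\psi$, one finds
\begin{equation}
 r=U^{1/n}S\,,\qquad r\psi'=S\,,\qquad C=\frac{dS}{d\psi}\,,\qquad Z=Y=-\frac S{nU}\frac{dU}{d\psi}\,. \label{dict}
\end{equation}
Conversely, let $Z=Y$ and $C\ge1$ on an interval, so that $rC'=C^2-1$. If $C>1$ we define $\psi$ by
$C=\cosh\psi$, and if $C\equiv1$ by $r\psi'=\psi$. In both cases $r\psi'=S$, and $U=(r/S)^n$ satisfies
$(UV)'=0$. For $C>1$ we achieve $UV=1$ by rescaling $t$. For $C\equiv1$ we can rescale $\psi$ instead,
and the normalization of $t$ remains free.

The RN-AdS solution has $\rho=p=\sigma=0$, $V\propto\sqrt f$ and
\begin{equation}
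 X=\sqrt f\,,\qquad Y=\frac{r\,\partial_rf}{2n\sqrt f}\,,\qquad Z=\frac Q{r^n}\,,\qquad
 f=1-\frac{2M}{r^n}+\frac{Q^2}{r^{2n}}+\frac{r^2}{l^2}\,. \label{RN}
\end{equation}
Any solution with $\rho=p=0$, $X>0$ and $Z\ne0$ is of this form: \eqref{euler} gives $Z=Q/r^n$,
\eqref{ode} gives $V\propto X$, and \eqref{pressure} integrates to $X^2=f$. The quantity
\begin{equation}
 \frac{r^{n+1}\partial_rf}{2n}=M-\frac{Q^2}{r^n}+\frac{r^{n+2}}{nl^2} \label{mono}
\end{equation}
increases with $r$. Hence, if $X>0$ and $Y>0$ on one sphere, then $f>0$ for all larger $r$, and the
solution extends to the conformal boundary without meeting a horizon.

The solution \eqref{RN} is a black hole if $f$ has a positive zero. We call the largest zero $r_+$,
and claim that
\begin{equation}
 Y>|Z|\quad\text{and}\quad C>1\qquad\text{for all }r>r_+\,. \label{YZ}
\end{equation}
To see this, let $J=r^nX(Y-|Z|)$, which equals \eqref{mono} minus $|Q|\sqrt f$. Then $J(r_+)\ge0$ and
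\begin{equation}
 \frac{dJ}{dr}=\frac{(n+2)r^{n+1}}{nl^2}-\frac{n|Q|}r\left(Y-|Z|\right).
\end{equation}
This is positive wherever $J\le0$, so $J>0$ for $r>r_+$. Setting $p=0$ in \eqref{pressure} now gives
$C^2-1=\lambda r^2/\alpha+Y^2-Z^2>0$, which proves \eqref{YZ}.

Finally, we need a way to switch the fluid on and off. Define the following functions of $r,X,C$:
\begin{equation}
 P=\frac\alpha{r^2}(C^2-1)-\lambda\,,\qquad W=Y^2-\frac{r^2P}\alpha=1-2CX+X^2+\frac{\lambda r^2}\alpha\,. \label{PW}
\end{equation}
By \eqref{pressure}, $p=\alpha(Z^2-W)/r^2$. Thus $p=P$ if $Z=Y$, and $p=0$ if $Z^2=W$. Suppose that on
some sphere, which we place at $z=0$,
\begin{equation}
 X>0\,,\qquad Y>0\,,\qquad W>0\,,\qquad C\ge1\,. \label{good}
\end{equation}
Fix once and for all a smooth nondecreasing function $\chi$, with $\chi(x)=0$ for $x\le0$ and
$\chi(x)=1$ for $x\ge1$. On $0\le z\le2\epsilon$ we set
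\begin{equation}
 Z=\sqrt{(1-\chi_2)W+\chi_2Y^2}\,,\qquad \rho=\chi_1\left[\lambda+\frac{P+\lambda}w\right], \label{switch}
\end{equation}
so that $p=\chi_2P$. To switch on we take $\chi_1=\chi(z/\epsilon)$, $\chi_2=\chi(z/\epsilon-1)$, and
to switch off $\chi_1=\chi(2-z/\epsilon)$, $\chi_2=\chi(1-z/\epsilon)$. For $\chi_1=\chi_2=0$,
\eqref{switch} describes RN-AdS with $Q>0$. For $\chi_1=\chi_2=1$, it describes a solution \eqref{MP}
with $\Delta U+KU=0$. The layer joins the two smoothly.

The right-hand sides of \eqref{ode} are bounded near the initial point, uniformly in $\epsilon$. The
solution therefore exists across the layer for small $\epsilon$, and $r,X,C$ change only by
$O(\epsilon)$. The strict inequalities in \eqref{good} persist. So does $C\ge1$: if $C=1$ at $z=0$,
then $P<0$ in the layer, hence $Z\ge Y$ and $rC'\ge C^2-1$. Consequently $P\ge-\lambda$, and
$0\le\chi_2\le\chi_1$ implies $-\rho\le p\le w\rho$. The ratio $\sigma/\rho$ is bounded as well. Where
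$\chi_1=1$ we have $\rho\ge\lambda$. Where $\chi_1<1$ the pressure vanishes identically, and
\eqref{euler} gives $\sigma=nY\rho/(\sqrt\alpha Z)$, with $Z$ bounded away from zero. Thus \eqref{EC}
holds in the layer, and $p\ge0$ there if $P>0$ at $z=0$.

\section{Bound states of arbitrary black holes}
\label{sec:A}

We first show that every RN-AdS black hole can be continued, subject to \eqref{EC}, to a solution
\eqref{MP} with flat base. In view of \eqref{YZ}, this requires lowering $C$ to $1$, which is done in
three steps. Choose any cavity radius $r_1>r_+$, located at $z=0$, and call $X_1,Y_1,C_1$ the values
there. Fix $X_*$ with $0<X_*<X_1$ and $4C_1X_*<1$.

In the first step, $0\le z\le\epsilon$, we screen the charge and make $X$ small. With
$\chi=\chi(z/\epsilon)$, put
\begin{equation}
 Z=(1-\chi)\frac Q{r^n}\,,\qquad B=\chi\,nXY+r(X_1-X_*)\frac{d\chi}{dz}\,. \label{step1}
\end{equation}
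In terms of the unknowns $r$, $C$ and $X+(X_1-X_*)\chi$, the right-hand sides of \eqref{ode} are again
bounded uniformly in $\epsilon$. Hence
\begin{equation}
 r=r_1+O(\epsilon)\,,\qquad C=C_1+O(\epsilon)\,,\qquad X=X_1-(X_1-X_*)\chi+O(\epsilon)\,.
\end{equation}
For small $\epsilon$ we thus have $X>0$, $Y\ge Y_1-O(\epsilon)>|Z|$ and $B\ge0$. Since $r^{2n}Z^2$ does
not increase, \eqref{euler} gives $p'\le0$. Therefore $p\le0\le\rho+p$. Furthermore, $|\sigma|$ is
bounded above and $\rho$ is bounded below by positive multiples of $d\chi/dz$, so \eqref{EC} holds.

For all $z\ge\epsilon$ we keep $B=nXY$, so that $X$ is constant from now on. In the second step,
$\epsilon\le z\le2\epsilon$, we turn the electric field on again,
\begin{equation}
 Z=\chi(z/\epsilon-1)\sqrt{1-2CX+X^2}\,. \label{step2}
\end{equation}
Here too $C$ changes by $O(\epsilon)$. For small $\epsilon$ we have $C>1$ and $4CX<1$ throughout this
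layer, so the square root is smooth.

In the third step, $z\ge2\epsilon$, we use the variable $\tau=\int dz/r$, which is unbounded because
$r$ is linear in $z$, and write
\begin{equation}
 Z=\left(1-2CX+X^2-\frac{\beta(\tau)}{n+1}\right)^{1/2}. \label{step3}
\end{equation}
Since $1-2CX+X^2=Y^2-(C^2-1)$, the last equation of \eqref{ode} becomes
\begin{equation}
 \frac{dC}{d\tau}=-n(C^2-1)-\beta\,. \label{Ctau}
\end{equation}
For $\beta=0$ this continues the second layer, and the solution is $C_0=\coth n\tau$ for a suitable
origin of $\tau$. It approaches $1$ only asymptotically. In order to reach $1$ at a finite distance,
we take
\begin{equation}
 C=1+\theta\,(C_0-1)\,,\qquad \theta=1-\chi(\tau-\tau_*)\,,
\end{equation}
which solves \eqref{Ctau} with
\begin{equation}
 \beta=(C_0-1)\left[-\frac{d\theta}{d\tau}+n\theta(1-\theta)(C_0-1)\right].
\end{equation}
Clearly $\beta\ge0$, and $\beta\le1$ if $\tau_*$ is large. As $2CX<1/2$ and $n+1\ge2$, the bracket in
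\eqref{step3} is then positive, and $Z$ is smooth.

In the last two steps $Z^2\le Y^2-(C^2-1)$, so \eqref{pressure} gives $p\le-\lambda$. Together with
$B>0$ this implies $\rho>\lambda$ and \eqref{EC}. For later use we note that
\begin{equation}
 Z\le Y\qquad\text{from the horizon outwards}\,. \label{ZleY}
\end{equation}
For $\tau\ge\tau_*+1$ we have $C=1$ and $Z=Y=1-X$. By \eqref{dict}, the fields there are of the form
\eqref{MP} with $k=0$, and $U$ is a power of $\psi$.

Let us apply this to each of the $N$ given black holes. In the $I$-th cavity we normalize
$V=c_I\sqrt{f_I}$, with arbitrary constants $c_I>0$. For $\psi$ larger than some value, the $I$-th
dressed black hole is then described by the superharmonic function
\begin{equation}
 U_I=A_I\,\psi^{-nY_I}\,,\qquad A_I>0\,,\qquad 0<Y_I<1\,.
\end{equation}
Pick $\psi_I$ in this range and put $\mu_I=(2\psi_I)^nU_I(2\psi_I)$. Then $\mu_I\psi^{-n}$ is larger
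than $U_I$ at $\psi=\psi_I$ and smaller at $\psi=3\psi_I$. Choose a constant $H_0>0$ such that
\begin{equation}
 2H_0<U_I(3\psi_I)-\mu_I(3\psi_I)^{-n}\qquad\text{for all }I\,,
\end{equation}
and consider the harmonic function
\begin{equation}
 H=H_0+\sum_{I=1}^N\frac{\mu_I}{|\vec x-\vec x_I|^n}\,. \label{Hflat}
\end{equation}
We require only that the closed balls $|\vec x-\vec x_I|\le3\psi_I$ be disjoint, and that on the $I$-th
ball the other centers contribute less than $H_0$ to the sum. This is true whenever the centers are far
enough apart. With $\psi=|\vec x-\vec x_I|$, the pair $(U_I,H)$ then satisfies \eqref{cross} on the
shell $\psi_I\le\psi\le3\psi_I$, and \eqref{patch} joins each dressed black hole to \eqref{Hflat}.

To restore spherical symmetry outside, take the harmonic function
\begin{equation}
 U_\infty=\frac{H_0}2\left[1+\left(\frac{2L}{|\vec x|}\right)^n\right].
\end{equation}
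It is at least $3H_0/2$ at $|\vec x|=L$ and at most $5H_0/6$ at $|\vec x|=3L$. Since $H\to H_0$ at
infinity, the pair $(H,U_\infty)$ satisfies \eqref{cross} on $L\le|\vec x|\le3L$ for large $L$, and we
patch once more. At $|\vec x|=3L$, \eqref{dict} and \eqref{PW} give
\begin{equation}
 C=1\,,\qquad 0<Y<1\,,\qquad X=1-Y\,,\qquad W=Y^2+\lambda r^2/\alpha\,, \label{edge}
\end{equation}
so \eqref{good} holds. We switch the fluid off by means of \eqref{switch}. Beyond this layer the
solution is RN-AdS with $X,Y>0$, and it extends to the conformal boundary. We have thus obtained a
bound state of the given black holes. The statements in (A) about temperatures and potentials are
proved in section \ref{sec:phys}.

\section{Bound states with nonnegative pressure}
\label{sec:B}

On a flat base the fluid has $p=-\lambda$. To avoid this tension we now use the hyperbolic base.
Consider a black hole with $Q>0$ and any radius $r_1>r_+$. There $W=Z^2>0$, and \eqref{YZ} shows that
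\eqref{good} holds, with $C>1$ and
\begin{equation}
 P=\frac\alpha{r_1^2}\left(Y^2-Z^2\right)>0\,. \label{Ppos}
\end{equation}
A single layer \eqref{switch} therefore leads, with $p\ge0$, to a radial solution of
\begin{equation}
 \frac{d^2U}{d\psi^2}+(n+1)\coth\psi\,\frac{dU}{d\psi}+KU=0 \label{helm}
\end{equation}
with $0<U<U_*$ and $dU/d\psi<0$.

We start with the central black hole. Call $U_0$ the function obtained in this way, and pick a sphere
$\psi=a$ just outside the layer. Let $v$ be the solution of \eqref{helm} that has the same value as
$U_0$ at $a$, and a slightly more negative derivative. Pick $b$ slightly larger than $a$, and let
$U_\infty$ be the solution that has the same value as $v$ at $b$, and again a slightly more negative
derivative. If these changes are small enough, $U_\infty$ satisfies \eqref{good} at $b$, with $C>1$ and
$P>0$.

The pairs $(U_0,v)$ and $(v,U_\infty)$ satisfy \eqref{cross} on thin shells around $\psi=a$ and
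$\psi=b$ respectively. Let $\mathcal D$ be the compact region formed by these two shells and the space
between them. We may assume that $0<v<U_*$ on $\mathcal D$, and that $U_\infty$ still satisfies
\eqref{good} and $P>0$ on the outer boundary of $\mathcal D$. Finally, choose any distinct points
$x_1,\dots,x_N$ strictly between the two shells, in the desired directions. All these data are now kept
fixed.

Next we dress the small black holes. Let $r_+\to0$. The conditions $f(r_+)=0$ and
$\partial_rf(r_+)\ge0$ give
\begin{equation}
 Q^2\le r_+^{2n}\left(1+\frac{(n+2)r_+^2}{nl^2}\right),\qquad
 2M=r_+^n\left(1+\frac{r_+^2}{l^2}\right)+\frac{Q^2}{r_+^n}\,,
\end{equation}
so $M$ and $Q$ are $O(r_+^n)$. We choose the cavity radius according to
\begin{equation}
 r_1^{n+2}=l^2r_+^n\,.
\end{equation}
At this radius $X-1$, $Y$ and $Z$ are all $O(r_1^2/l^2)$, and \eqref{Ppos} gives $P=O(r_1^2/l^4)$,
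uniformly in the charge. We take the layer \eqref{switch} so thin that $r$, $Y$ and $P$ still tend to
zero on a sphere just outside it. For the $I$-th black hole, call this sphere $\psi=\psi_I$, and the
resulting solution of \eqref{helm} $U_I$. From $P+\lambda=\alpha U^{-2/n}$ and \eqref{dict} we get
\begin{equation}
 \psi_I\to0\,,\qquad U_I(\psi_I)\to U_*\,,\qquad \psi_I\frac{dU_I}{d\psi}(\psi_I)\to0\,.
\end{equation}
In the variable $\psi/\psi_I\in[1,3]$, equation \eqref{helm} tends to the flat radial Laplace
equation, and the initial data tend to those of the constant $U_*$. Hence
\begin{equation}
 U_I=U_*+o(1)\qquad\text{for }\psi_I\le\psi\le3\psi_I\,. \label{UI}
\end{equation}
Here and below, $o(1)$ denotes terms that vanish uniformly as the largest of the $N$ small horizon radii
goes to zero. By \eqref{helm}, $\sinh^{n+1}\!\psi\,dU_I/d\psi$ decreases as long as $U_I>0$. Thus $U_I$
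is decreasing on this interval, and stays below $U_*$.

Equation \eqref{helm} has a regular singular point at $\psi=0$, with exponents $0$ and $-n$. It
therefore has a solution $G$ on $\psi>0$ with $\psi^nG\to1$ for $\psi\to0$. In four dimensions one can
take $G=\cos(\sqrt{\gamma/2}\,\psi)/\sinh\psi$, as in \cite{Ida}. Let $\varrho_I$ be the hyperbolic
distance from $x_I$, and define
\begin{equation}
 H=v+\sum_{I=1}^N\mu_IG(\varrho_I)\,,\qquad \mu_I=(2\psi_I)^n\left[U_*-v(x_I)\right]. \label{Hhyp}
\end{equation}
This solves $\Delta H+KH=0$ away from the centers. Near $x_I$ we have
\begin{equation}
 H=v(x_I)+\left[U_*-v(x_I)\right]\left(\frac{2\psi_I}{\varrho_I}\right)^n+o(1)
 \qquad\text{for }\psi_I\le\varrho_I\le\sqrt{\psi_I}\,. \label{Hnear}
\end{equation}
On the part of $\mathcal D$ where $\varrho_I\ge\sqrt{\psi_I}$ for all $I$, the $I$-th term of the sum is
$O(\psi_I^{n/2})$, so that
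\begin{equation}
 H=v+o(1)\,. \label{Hfar}
\end{equation}

The numbers $U_*-v(x_I)$ are positive and fixed. Once the horizon radii are below some $\delta>0$,
equations \eqref{UI}, \eqref{Hnear} and \eqref{Hfar} therefore have three consequences. First,
$(U_I,H)$ satisfies \eqref{cross} on $\psi_I\le\varrho_I\le3\psi_I$. Second, $(U_0,H)$ and
$(H,U_\infty)$ satisfy \eqref{cross} on the shells around $\psi=a$ and $\psi=b$. Third, in $\mathcal D$
we have $H>0$ outside the balls $\varrho_I<\psi_I$, and $H<U_*$ outside the balls $\varrho_I<3\psi_I$.

We can thus apply \eqref{patch} on all $N+2$ shells. The patched function never exceeds the smaller of
its two ingredients, so it obeys \eqref{Ustar} everywhere, and the pressure is positive. On the outer
boundary of $\mathcal D$ we switch the fluid off, again with $p\ge0$. This gives a bound state of the
$N+1$ black holes with $0\le p\le w\rho$.

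If the central black hole is omitted, we take for $v$ a solution of \eqref{helm} that is regular at
$\psi=0$, with $0<v(0)<U_*$. We choose $b$ so small that $0<v<U_*$ and $X>0$ for $\psi\le b$. For
$U_\infty$ we take the solution with the same value at $b$, and with a more negative derivative chosen
such that $0<2CX<1$ there. Then $Y>0$ and $W>0$, so \eqref{good} holds. The rest of the argument is
unchanged, with $\mathcal D$ now a ball.

\section{Horizons and matter content}
\label{sec:phys}

Since each cavity is a piece of RN-AdS, it extends analytically through $r=r_+$ in ingoing
Eddington-Finkelstein coordinates. Future-directed causal curves cross this null hypersurface only
inwards. On the other hand, the static region is connected and has $g_{tt}>0$, so each of its points
can send signals to the boundary. The future event horizon therefore has exactly one component for
each constituent. There are no curvature singularities, struts or distributional sources on or outside
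it.

In the exterior region $V=c_\infty\sqrt f$ for some constant $c_\infty$, and the boundary time is
$c_\infty t$. With respect to it, the Hawking temperatures are
\begin{equation}
 T_I=\frac{c_I}{c_\infty}\,\frac{\partial_rf_I(r_{+I})}{4\pi}\,.
\end{equation}
In section \ref{sec:A} the $c_I$ were arbitrary, so the ratios of the nonzero $T_I$ can be prescribed.

Let us fix the $c_I$ and turn to the potentials. Write $F=d\phi\wedge dt$, with
$\phi=\sqrt\alpha/(nU)$ in the region described by \eqref{MP}. In a dressed black hole one has
$(\sqrt\alpha V/n-\phi)'=\sqrt\alpha(Y-Z)V/r$, and $V$ vanishes on the horizon. The value of $\phi$ on
the $I$-th horizon is thus
\begin{equation}
 \Phi_I=\sqrt\alpha\int(Y-Z)V\frac{dz}r\ \ge\ \frac{\sqrt\alpha\,c_I}n
 \left[\sqrt{f_I(r_1)}-\frac{|Q_I|}{r_{+I}^n}\right]. \label{Phi}
\end{equation}
The integral runs from the horizon to the end of the third step. For the inequality we used
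\eqref{ZleY} and kept only the contribution of the cavity. The conditions imposed on $X_*$, $\epsilon$
and $\tau_*$ are locally uniform in $r_1$, so these parameters can be chosen as continuous functions of
$r_1$. Then $\Phi_I$ is continuous in $r_1$, and by \eqref{Phi} it diverges for $r_1\to\infty$. It
therefore takes every sufficiently large value, and the $N$ cavity radii can be chosen such that all
$\Phi_I$ coincide. This completes the proof of (A).

In particular, any $N$ nonextremal black holes can be given a common temperature and a common
potential $\Phi$. The Euclidean metric is then smooth, with $N$ bolts and boundary
$\text S^1\times\text S^{D-1}$, and the gauge potential $(\phi-\Phi)dt$ vanishes on all the bolts. For
the binaries of \cite{Biggs} the horizon potentials generically differ, and no such gauge exists.

The total mass and charge are the parameters $M,Q$ of the exterior, and are an output of the
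construction. For the solutions of section \ref{sec:A}, \eqref{edge} shows that $X<1$ and
$Z=\sqrt W>Y$ just outside a sufficiently thin last layer. The first inequality gives $M>0$, by
\eqref{RN}. The second is incompatible with \eqref{YZ}. Hence no single RN-AdS black hole has the mass
and charge of such a bound state.

As in \cite{CK}, we did not impose a barotropic equation of state. The solutions of section
\ref{sec:B} nevertheless solve a standard closed system. Given an adiabatic index $1<\Gamma\le2$,
choose $w<\Gamma-1$ and define the rest mass density $\rho_0$ by the ideal gas law
\begin{equation}
 \rho=\rho_0+\frac p{\Gamma-1}\,.
\end{equation}
Then $\rho_0\ge[1-w/(\Gamma-1)]\rho$. The temperature, which is proportional to $p/\rho_0$, is
nonnegative and bounded, and the specific charge $\sigma/\rho_0$ is bounded. Particle number is
conserved because the flow is static. The matter is thus an ideal gas without thermal or electric
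conductivity, whose temperature and specific charge vary from place to place.

Notice that neutral black holes had to be excluded from (B), at least if the fluid next to the cavity
is spherically symmetric. Suppose that $Q=0$ and $p\ge0$, that \eqref{EC} holds, and that the fluid
begins at $z=0$. Put $\mathcal M(z)=\int_0^z\rho\,dz$. Gauss' law gives $E=O(\mathcal M)$, and since
$Y>0$, integration of \eqref{euler} yields $p\le O(\mathcal M^2)-c\,\mathcal M$ for some $c>0$. This is
negative for small $z>0$, which is a contradiction. The corresponding statement for uncharged fluids
can be found in \cite{nofluid}.

\section{Generalization to flat and hyperbolic boundaries}
\label{sec:top}

It remains to prove the last assertion of (B). For the central black hole and the exterior, replace the
unit sphere by a compact $(n+1)$-manifold $\Sigma_\kappa$ of constant curvature $\kappa=0$ or $-1$. In
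\eqref{sph}, $r'^2-1$ becomes $r'^2-\kappa$. Accordingly, $C^2-1$ becomes $C^2-\kappa$ in
\eqref{pressure}, \eqref{ode} and \eqref{PW}, and the leading $1$ in $f$ and $W$ becomes $\kappa$.

Equation \eqref{mono} and the proof of $Y>|Z|$ do not involve $\kappa$. Outside a black hole we
therefore have $C>0$ and $C^2>\kappa$. This open condition replaces $C\ge1$ in \eqref{good}. It ensures
$P>-\lambda$, so the layers \eqref{switch} work as before. Where $Z=Y$, define $S=\sqrt{C^2-\kappa}$ and
$r\psi'=S$. Then $dS/d\psi=C$, so $S=e^\psi$ for $\kappa=0$ and $S=\cosh\psi$ for $\kappa=-1$. In both
cases
\begin{equation}
 h=d\psi^2+S^2d\Sigma_\kappa^2
\end{equation}
has constant curvature $-1$, and we are again in the class \eqref{MP}. The functions $U_0$, $v$ and
$U_\infty$ are defined as in section \ref{sec:B}, with $\coth\psi$ in \eqref{helm} replaced by $C/S$.
Small balls around the $x_I$ are isometric to balls in $\text H^D$, so the small black holes are dressed
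exactly as before.

Only the functions $G(\varrho_I)$ in \eqref{Hhyp} have to be replaced. The region $\mathcal D$ is now an
interval times $\Sigma_\kappa$, and the interval can be taken as short as we like. By the Poincar\'e
inequality in $\psi$, the lowest Dirichlet eigenvalue of $-\Delta$ on $\mathcal D$ then exceeds $K$. Let
$\zeta_I$ be a cutoff function supported in a small ball around $x_I$ and equal to one near $x_I$. The
function $(\Delta+K)[\zeta_IG(\varrho_I)]$ vanishes in a punctured neighbourhood of $x_I$. Extended by
zero, it is smooth on $\mathcal D$, and so it equals $(\Delta+K)g_I$ for a smooth $g_I$ that vanishes on
$\partial\mathcal D$. Then
\begin{equation}
 G_I=\zeta_IG(\varrho_I)-g_I
\end{equation}
solves the Helmholtz equation on $\mathcal D\setminus\{x_I\}$, and $\varrho_I^nG_I\to1$ at $x_I$. These
are the only properties used in \eqref{Hnear} and \eqref{Hfar}, so the construction goes through. The
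conformal boundary is $\mathbb R\times\Sigma_\kappa$.

When $\Sigma_\kappa$ is a torus, the universal cover describes a periodic array of spherical black holes
at rest above a charged black brane. In contrast to the hovering black holes of \cite{HISW}, which are
held in place by a charged defect, the chemical potential on the boundary is constant.

\section{Final remarks}
\label{sec:final}

We have shown that the Einstein-Maxwell equations with a charged perfect fluid admit regular static
multi-centered black holes with the standard AdS boundary. Neither the cosmological singularities of
\cite{CK} nor the restriction to maximal charge is forced by these equations. The dominant energy
condition places no constraint on the number, masses or charges of the constituents, and bound states
persist when the fluid is an ideal gas.

Several questions are left open. We have not studied stability, and we do not know whether two black
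holes that are both large compared with $l$ can be held apart by a fluid with $0\le p\le\rho$. Equal
temperatures and potentials put the horizons in equilibrium with each other, but not with the fluid,
which would evolve if it had a nonzero conductivity. For a string theory embedding, and for contact with
the glassy phases of \cite{Anninos}, one would like to replace the fluid by fundamental charged fields.
Our results do not settle whether this is possible, nor whether pure Einstein-Maxwell-AdS theory has
multi-centered solutions with a constant boundary potential.

\end{document}
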